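# Permanent chimeras, anti-phase order and a propagating defect in homogeneous arrays of relaxation oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of identical FitzHugh–Nagumo oscillators that exchange only their inhibitor show anti-phase order, chimera states made of oscillating and arrested cells, and moving defects. We prove that such patterns exist and persist in arbitrarily large arrays. For small recovery rate, a ring has exponentially many chimera states, each lasting forever on an open set of initial conditions. On a torus, the oscillating part can be a synchronized row of any length. Just above the onset of oscillator death, a defect travels ballistically and indefinitely. In the reduced model of Singh and Sinha, anti-phase synchronization is stable on every regular bipartite lattice at every coupling strength.

---

A uniform medium can divide itself into regions that behave differently when an inhibitor spreads faster than its activator [1]. If the elements of the medium are oscillators, these regions can differ in timing, or in whether they oscillate at all. Chemical droplets coupled through an inhibitor alternate in phase or freeze into stationary patterns [2]. Mixtures of oscillating and quiescent elements occur in chemical models [3] and in electronic circuits [4].

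Singh and Sinha [5] found these behaviors in a homogeneous FitzHugh–Nagumo (FHN) array. They reported anti-phase synchronization (APS), spatially patterned oscillator death (SPOD), chimera states (CS) in which oscillating and arrested cells coexist, and propagating defects. Their analysis of APS and SPOD concerns two cells, and the evidence for CS and defects is numerical. Later studies used the defects for logic [6], found the patterns in other kinetics [7], and enumerated the SPOD states [8]. They also showed that mixed states can coarsen until only oscillation or only death remains [7], so a long simulation does not establish permanence. Localized oscillations have been analyzed under global feedback [9], and proved to exist for cells that are already bistable when uncoupled [10]. We know of no proof of either CS or a propagating defect in the array of Ref. [5].

In this paper we supply such proofs. We first extend the two-cell APS result to all regular bipartite lattices. We then construct exponentially many permanent chimeras in the FHN ring, with the kinetics of Ref. [5] and with estimates independent of the ring size. Next we prove that a defect of the alternating SPOD pattern propagates forever. Finally, we obtain chimeras with arbitrarily large synchronized patches in two or more dimensions. No step relies on simulation.

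The system consists of cells on a finite graph in which each cell has $d$ neighbors:

$$\dot u_i=u_i(1-u_i)(u_i-\alpha)-v_i,\qquad \dot v_i=\epsilon(ku_i-v_i-b)+D_v\sum_{j\sim i}(v_j-v_i).\tag{1}$$

Let $u_0=(1+\alpha)/3$, $v_0=u_0(1-u_0)(u_0-\alpha)$ and $a^2=(1-\alpha+\alpha^2)/9$. Writing $u=u_0+ax$, $v=v_0+a^3y$, and measuring time in units of $1/\epsilon$, we obtain

$$\frac{\epsilon}{a^2}\dot x_i=F(x_i)-y_i,\qquad \dot y_i=\kappa x_i-y_i+\gamma+D\sum_{j\sim i}(y_j-y_i).\tag{2}$$

Here $F(x)=3x-x^3$, $\kappa=k/a^2$, $\gamma=(ku_0-v_0-b)/a^3$ and $D=D_v/\epsilon$. The values $\alpha=0.139$, $k=0.6$ of Ref. [5] give $6.134<\kappa<6.135$. We always assume $G_\pm:=\kappa-2\pm\gamma>0$, so that an uncoupled cell is a relaxation oscillator for small $\epsilon$.

We begin with APS. The reduced model of Ref. [5] keeps only the slow part of a very asymmetric cycle. On a graph it reads

$$\dot\phi_i=1+D\sum_{j\sim i}(\phi_j-\phi_i),\qquad \phi_i\text{ is reset to }0\text{ on reaching }1.\tag{3}$$

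Equation (3) is an integrate-and-fire model with electrical coupling, of a kind studied for pairs of cells in Ref. [11]. Phase reduction [12] often decides the stability of APS on bipartite networks at weak coupling [13], but for Eq. (3) the first-order interaction function vanishes identically. We instead apply the master stability method for systems with resets [14], and find that its criterion can be decided for all $D$.

**Theorem 1.** *On every connected, regular, bipartite graph and for every $D>0$, Eq. (3) has an orbitally exponentially stable APS solution, in which the two sublattices reset alternately.*

*Proof.* Put $K=dD$ and $\ell=1/(1+e^K)$. When each sublattice is synchronized, the sum of the two phases grows at rate 2 and their difference decays at rate $2K$. Since $(1-\ell)e^{-K}=\ell$, the state $(1-\ell,0)$ evolves in time $1/2$ into $(1,1-\ell)$. The leading phase is convex in time, so it does not reach 1 earlier. This gives an APS orbit of period 1. The velocity at threshold is

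$$V=1-K\ell=1-\tfrac K2+\tfrac K2\tanh\tfrac K2>0 .$$

Let $\beta=K/V$. A cell with perturbation $\delta$ resets earlier by $\delta/V$. The reset raises its own velocity by $K$ and lowers that of each neighbor by $D$. Cells that reset together are not adjacent, so their order is immaterial and the return map is differentiable.

Decompose perturbations along the singular vectors of the adjacency matrix between the sublattices. Its singular values are $d\lambda$ with $0\le\lambda\le1$, and $\lambda=1$ is simple. Half a period, followed by exchanging the sublattices, acts on each mode as

$$M=e^{-K/2}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1+\beta&0\\-\lambda\beta&1\end{pmatrix}\begin{pmatrix}\cosh\frac{K\lambda}2&\sinh\frac{K\lambda}2\\ \sinh\frac{K\lambda}2&\cosh\frac{K\lambda}2\end{pmatrix}.$$

The monodromy matrix is $M^2$. We have $\det M=-(1+\beta)e^{-K}<0$ and

$$\operatorname{tr}M=e^{-K/2}\left[(2+\beta)\sinh\tfrac{K\lambda}2-\lambda\beta\cosh\tfrac{K\lambda}2\right],$$

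which is odd in $\lambda$. Let $g(\lambda)=1-\operatorname{tr}M+\det M$. Substitution gives $g(1)=0$, and the identity $K=\beta V$ gives

$$g'(\lambda)=\tfrac{\beta K}{2}e^{-K/2}\cosh\tfrac{K\lambda}2\left[\lambda\tanh\tfrac{K\lambda}2-\tanh\tfrac K2\right].$$

This is negative for $|\lambda|<1$, so $g>0$ on $[-1,1)$. The characteristic polynomial of $M$ takes the values $g(\pm\lambda)$ at $\pm1$ and is negative at 0. For $\lambda<1$, both of its roots therefore lie in $(-1,1)$. For $\lambda=1$ the roots are the trivial value 1 and $\det M=g(0)-1\in(-1,0)$. ∎

Because $g'(1)=0<g''(1)$, the slowest decay rate is proportional to $(1-\lambda)^2$. On an even ring of $N$ cells, APS thus relaxes in a time of order $N^4$, rather than the diffusive $N^2$.

To treat arrested cells we return to the full system (2). Give each cell a label $s_i=\pm1$ for the high or low branch of the cubic. Let $w_i=2-s_iy_i$ be its distance from the knee at which that branch ends. When $w_i$ reaches 0 we say that the cell *switches*: $s_i$ is reversed and $w_i$ becomes 4. On a branch $s_ix_i=1+\sigma(w_i)$, where $\sigma\ge0$ solves

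$$3\sigma^2+\sigma^3=w .$$

The function $\sigma$ is increasing and concave. The second equation in (2) is exactly

$$\dot w_i=D\sum_{j\sim i}h_{ij}-G_{s_i}-\Phi(w_i)+e_i,\qquad \Phi(w)=(1+dD)w+\kappa\sigma(w).\tag{4}$$

Here $h_{ij}=w_j$ if $s_j=s_i$, and $h_{ij}=4-w_j$ otherwise. The term $e_i=\kappa[1+\sigma(w_i)-s_ix_i]$ measures the distance from the branch.

Setting $e_i=0$ gives the classical relaxation limit [15]. This limit can fail when a cell reaches its knee with zero speed, since canards then occur [16]. We therefore call a switch *$c$-transversal* if $D\sum_jh_{ij}-G_{s_i}\le-c$ just before it. The following lemma is a form of the standard approximation that is uniform in time and in array size.

**Lemma.** *Fix $d$, small $c,\eta>0$, and a compact range of parameters. There is $\epsilon_0>0$, independent of the number of cells, with the following property. Let $\epsilon<\epsilon_0$, and suppose that initially $0<w_i\le4$, $s_ix_i\ge1$ and $|e_i|\le\eta/2$. As long as all switches have been $c$-transversal,*

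$$s_ix_i\ge1\quad\text{and}\quad |e_i|\le\eta,$$

*except in a window of length $\eta$ after each switch of cell $i$, where $e_i=O(1)$. Moreover $|y_i|\le2+O(\eta)$.*

*Proof.* The region $|x_i|\le R$, $|y_i|\le R'$ is invariant if $R^3-3R\ge R'\ge\kappa R+|\gamma|$. Hence $\dot y_i$ and $e_i$ are bounded independently of $\epsilon$ and of the array size. By symmetry, consider a cell with $s=+1$.

Before it switches we have $y<2$, so $x$ cannot cross 1 downward. Let $X(t)=1+\sigma(w(t))$ and $\delta=\eta/\kappa$. There is $\rho>0$, independent of $\epsilon$, such that $X$ varies by at most $\delta/4$ on any switch-free interval $[t_0,t_0+\rho]$. For $x,X\ge1$ we have $|F(x)-F(X)|\ge3(x-X)^2$. So on this interval, $x$ moves toward $X(t_0)$ with speed at least of order $1/\epsilon$ whenever $|x-X(t_0)|\ge\delta/2$. It enters the band $|x-X(t_0)|\le\delta/2$ within time $O(\epsilon)$, unless it starts there, and stays in it. Since $t_0$ is arbitrary, $|e|\le\eta$ holds from the start, or after a transient of length $O(\epsilon)$.

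Now let the cell switch at time $t_0$. Write $\dot y=\kappa(x-1)+J(t)$, where $J$ is uniformly Lipschitz and $J(t_0)\ge c$. For a short time independent of $\epsilon$, we have $\dot y\ge c/2$ as long as $x\ge1-c/(4\kappa)$. Then $F(x)-y\le-c(t-t_0)/2$, so $x$ falls to $1-c/(4\kappa)$ within time $O(\sqrt\epsilon)$, with $y\ge2$. On $[-1,1-c/(4\kappa)]$ the function $F$ is bounded away from 2, so $x$ reaches $-1$ in a further time $O(\epsilon)$. The preceding paragraph then applies on the low branch.

Finally, $|y_i|\le2+O(\eta)$ during a window because $\dot y_i$ is bounded. Outside its windows, a cell with maximal $|y_i|>2$ has $h_{ij}\le w_i$, so $|y_i|$ decreases by Eq. (4). ∎

Below we derive strict inequalities for $e_i=0$ and then take $\eta$ smaller than their margins. These inequalities force each switch to be transversal, so the Lemma applies up to the next switch and, by induction, for all time. A sufficiently small change of parameters acts as a further small contribution to $e_i$. Each of the remaining theorems therefore holds on an open set of parameters.

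We now construct chimeras on a ring, where $d=2$. By Eq. (4), a cell is arrested when its neighbors hold it far enough from its knee. We look for a site at which this fails on both branches while it succeeds everywhere else. Write H and L for cells arrested on the high and low branches, and O for an oscillating cell, and consider the motif HLOLH. When O is low, it has no high neighbor to hold it. When O is high, it raises both of its neighbors, which then hold it less firmly than the H cells are held.

**Theorem 2.** *Let $\alpha=0.139$, $k=0.6$, $D=1$ and $\gamma=5/2$, that is, $D_v=\epsilon$ and $b\approx0.0946$. There is $\epsilon_0>0$, independent of $N$, such that the following holds for $\epsilon<\epsilon_0$. Label a ring of $N$ cells by any concatenation of the blocks*

$$\mathrm{HLL},\qquad \mathrm{HLLHL},\qquad \mathrm{HLLHLOL}.$$

*Then there is a nonempty open set of initial conditions for Eq. (2) such that, for all time:*

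- *every H and L cell stays on its branch, with $u$ confined to an interval of length $0.1$;*
- *every O cell performs full relaxation oscillations, with consecutive switches less than 3 time units apart.*

*Proof.* Here $6.634<G_+<6.635$, $1.634<G_-<1.635$ and $\Phi(w)=3w+\kappa\sigma(w)$. Substituting in $3\sigma^2+\sigma^3$ verifies these bounds:

| $w$ | $\sigma(w)$ | $\Phi(w)$ |
|---|---|---|
| 0.06 | (0.138, 0.139) | (1.026, 1.033) |
| 0.20 | (0.248, 0.249) | (2.121, 2.128) |
| 0.29 | (0.296, 0.297) | (2.685, 2.693) |
| 1.03 | (0.539, 0.540) | (6.396, 6.403) |

*Arrested cells.* Call an L cell paired if it has an L neighbor. Every L has an H neighbor. Every H has two L neighbors, at least one of which is paired. Consider the box

$$0<w_{\rm H}<0.06,\qquad 0.2<w_{\text{paired L}}<0.29,\qquad 0.2<w_{\text{other L}}<1.03.\tag{5}$$

An O cell contributes $0\le h\le4$ to its neighbors, whatever its phase. On the faces of the box, Eq. (4) gives:

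| Face | Bound on $\dot w$ |
|---|---|
| H at 0 | $\ge 8-0.29-1.03-6.635=0.045$ |
| H at 0.06 | $\le 7.6-6.634-1.026=-0.060$ |
| any L at 0.2 | $\ge 3.94-1.635-2.128=0.177$ |
| paired L at 0.29 | $\le 4.29-1.634-2.685=-0.029$ |
| other L at 1.03 | $\le 8-1.634-6.396=-0.030$ |

So the box is invariant. The range of $u$ in an arrested cell is at most $0.292a+O(\eta)<0.1$.

*Oscillating cells.* For a given O cell, let $z$ be its value of $w$, and let $m$ be the mean of $w$ over its two neighbors. The tangent to $\sigma$ at $\sigma=1/2$, and concavity of $\Phi$ between the tabulated points, give

$$\Phi(w)\le1.636+4.636w\quad(w\ge0),\qquad \Phi(w)\ge1.1+5w\quad(0.2\le w\le1.03).$$

We claim that the following inequalities persist:

$$m+z/2>0.7\ \text{ while O is high},\qquad m-z/4<0.8\ \text{ while O is low}.\tag{6}$$

By (5), both hold automatically when $z>1$. In particular they hold during the window after each switch.

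While O is high,

$$\dot z=8-2m-G_+-\Phi(z),\qquad \dot m\ge6.305-z-(1.636+4.636m).$$

If $m=0.7-z/2$, then $z<1$, $\dot m\ge1.423+1.318z$ and $\dot z\ge-1.671-3.636z$. Hence $\dot m+\dot z/2\ge0.58-0.5z>0.08$.

While O is low,

$$\dot z=2m-G_--\Phi(z),\qquad \dot m\le z+2.366-(1.1+5m).$$

If $m=0.8+z/4$, then $z<1$, $\dot m\le-2.734-0.25z$ and $\dot z\ge-1.671-4.136z$. Hence $\dot m-\dot z/4\le-2.31+0.79z<-1$. This proves the claim.

Inserting (6) and $\Phi(z)\ge3z$ into the two equations for $z$ gives, on either branch,

$$\dot z\le-0.034-2z.\tag{7}$$

So $z$ falls from 4 to 0 in a time at most $\frac12\ln(1+8/0.034)<2.8$, and every switch is $0.034$-transversal. All margins are independent of $N$ and of the labeling. The Lemma therefore applies to every initial state that is close enough to the branches and satisfies (5) with $1<z<4$. ∎

The third block can be placed at least once when $N=7$, $N=10$ or $N\ge12$. Since $1.25^{-3}+1.25^{-5}+1.25^{-7}>1$, the number of labelings containing an O is at least a constant times $1.25^N$. Different labelings produce different behavior at some site, so these chimeras are distinct. They coexist at the same parameter values, and none of them coarsens. Labelings with no O give states in which every cell is arrested.

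We turn to propagating defects, and take the symmetric oscillator, $\gamma=0$. Put

$$\mu=8D-(\kappa-2).$$

Since $h_{ij}\le4$, Eq. (4) shows that in the relaxation limit no cell of a ring can rest on a branch if $\mu<0$. For small $\mu>0$, the alternating pattern is stationary, with $2Dw+\Phi(w)=\mu$. Thus $\mu=0$ is the onset of SPOD.

On an odd ring the alternation must fail at some pair of equal neighbors. At stronger coupling such pairs are stationary [8]. Near onset, however, the member of the pair that has been on its branch longer gives way, and the pair moves by one site.

**Theorem 3.** *Let $\gamma=0$ and $\kappa>18/5$, which includes the kinetics of Ref. [5]. There are constants $0<\tau_1<\tau_2$ with the following property. For each sufficiently small $\mu>0$ there are $N_0$ and $\epsilon_0$ such that, for all odd $N\ge N_0$ and all $\epsilon<\epsilon_0$, the ring (2) has a nonempty open set of solutions in which:*

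- *the labels $s_i$ alternate except at one pair of neighbors;*
- *the cells switch one at a time in cyclic order forever, each switch moving this pair forward by one site;*
- *the time between consecutive switches lies between $\tau_1\mu$ and $\tau_2\mu$.*

*Proof.* Let stage $n$ be the interval from the switch of cell $n$ to the next switch. During it the equal pair is $(n,n+1)$. With $p=w_n$ and $q=w_{n+1}$, Eq. (4) becomes

$$\begin{aligned}\dot w_j&=\mu-D(w_{j-1}+w_{j+1})-\Phi(w_j),\qquad j\ne n,n+1,\\ \dot p&=\mu-D(w_{n-1}+4-q)-\Phi(p),\\ \dot q&=\mu-D(4-p+w_{n+2})-\Phi(q).\end{aligned}\tag{8}$$

Define $r_j=w_{j+1}-w_j$ for $j\ne n$, and $r_n=4-q-p$. Each $|r_j|$ is continuous through the switch of cell $n+1$. We show by induction on the stage that

$$|r_j|<B\mu\,(w_j+\mu)^\theta\qquad\text{for all }j.\tag{9}$$

The constants are chosen in the order $\tau_1,\tau_2,B,\theta$ and depend only on $\kappa$. We then choose $\mu$, and last $N_0$ and $\eta$.

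Start stage 0 sufficiently near the profile

$$w_{-j}=\max\{4(1-\mu j)_+^2,\ \mu^2/2\},\qquad 0\le j<N.$$

It satisfies $|r_j|\le4\mu(\sqrt{w_j}+\mu)$, and hence (9) if $B\ge20$ and $\theta\le1/2$. Steps 1–4 apply up to the first failure of (9) or the first switch out of order, and show that neither occurs.

*Step 1: recovery.* Every cell obeys $\dot w\le\mu-\Phi(w)$. For small $\mu$ we have $\Phi(\mu^2)>2\mu$, because $\kappa/\sqrt3>2$. Also $\int_0^4dw/\Phi(w)<\infty$. So within a bounded time, $w$ falls below $\mu^2$ and stays there until the cell next switches. The earlier stages each lasted at least $\tau_1\mu$. If $N_0$ is a large enough multiple of $1/\mu$, it follows that $q,w_{n+2}<\mu^2$ throughout stage $n$.

*Step 2: the next switch.* Write $\mu\tau$ for the time since the stage began, and put $q=\mu^2Q$. For bounded $\tau$, both $p$ and, by (9), $w_{n-1}$ equal $4+O(\mu)$. Since $\Phi(4)=4+8D+\kappa$, we get $\dot p=-3\kappa+O(\mu)$. The last equation in (8) becomes

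$$\frac{dQ}{d\tau}=1-A\tau-\kappa\sqrt{Q/3}+O(\mu),\qquad A=\frac{3\kappa(\kappa-2)}8,\qquad 0<Q(0)<1.\tag{10}$$

The condition $\kappa>18/5$ is equivalent to $A/2+\kappa\sqrt{A/24}<A$. We may therefore choose $\tau_1$ with

$$A\tau_1>1,\qquad \tau_1\left(A/2+\kappa\sqrt{A/24}\right)<1 .$$

Because $\tau(\tau_1-\tau)\le\tau_1^2/4$, the second inequality makes $\frac A2\tau(\tau_1-\tau)$ a strict subsolution of (10) on $[0,\tau_1]$. Thus $Q$ cannot vanish before $\tau_1$. It does vanish before any fixed $\tau_2$ with $1+\tau_2-A\tau_2^2/2<0$. At that moment $\dot q\le-\mu(A\tau_1-1)/2$, so the switch is transversal.

Throughout the stage, $|r_n|\le3\kappa\tau_2\mu+O(\mu^2)$. Taking $B=\max\{20,4\kappa\tau_2\}$ gives (9) for $j=n$, with a margin of order $\mu$. This margin also absorbs the $O(\eta)$ displacement during the window after the next switch.

*Step 3: the other differences.* For $j=n+1$, Step 1 gives $|r_j|<\mu^2$, which implies (9). For the remaining $j$, Eq. (8) gives

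$$\dot r_j=-D(r_{j-1}+r_{j+1})-[\Phi(w_{j+1})-\Phi(w_j)].$$

Suppose equality first occurs in (9) at such a $j$, and put $\omega=w_j+\mu$. All differences are at most $5B\mu$, so $w_{j\pm1}+\mu\le(1+5B)\omega$. Consequently

$$|r_{j\pm1}|\le(1+5B)^\theta|r_j| .$$

Between $w_j$ and $w_{j+1}$ we have $\Phi'\ge1+2D+c_1\omega^{-1/2}$, and (8) gives $|\dot w_j|\le C_1\omega^{1/2}$. The positive constants $c_1,C_1$ depend only on $\kappa$ and $B$. Therefore

$$\frac{d}{dt}\ln\frac{|r_j|}{\omega^\theta}\le-1+2D\left[(1+5B)^\theta-1\right]-(c_1-\theta C_1)\,\omega^{-1/2}.$$

For small $\theta$ the right side is below $-1/2$, so equality cannot be reached. The errors $e_j,e_{j+1}$ add only $O(\eta/\mu^{1+\theta})$ to this estimate.

*Step 4: no other cell switches.* Cell $n$ stays near $w=4$. If $w_j$ reached 0 for some $j\ne n,n+1$, then (9) would give $w_{j\pm1}=O(\mu^{1+\theta})$. Hence $\dot w_j=\mu-O(\mu^{1+\theta})>0$ there, which is impossible.

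Stage $n$ thus ends with a transversal switch of cell $n+1$, which makes $(n+1,n+2)$ the equal pair. The induction continues, and the Lemma applies with a transversality constant independent of $N$. ∎

The defect moves at a speed of order $1/\mu$ and leaves the reversed SPOD pattern behind it.

In the chimeras of Theorem 2, the oscillating cells are separated from one another. In higher dimensions they can form an extended synchronized patch.

**Theorem 4.** *Take the parameters of Theorem 2 and a ring labeled by HLLHLOL followed by any number of blocks HLL. Form its product with a finite periodic lattice $\Gamma$ of any size and dimension, repeating the labels along $\Gamma$.*

*In the relaxation limit there is an orbitally exponentially stable periodic solution, constant along $\Gamma$, in which exactly the O cells switch. For any neighborhood of this orbit and all sufficiently small $\epsilon$, depending on the lattice and the neighborhood, Eq. (2) has a nonempty open set of solutions whose $y$ components stay in that neighborhood forever. In these solutions, too, exactly the O cells switch.*

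*Proof.* First consider the ring with $e_i=0$, and place O at site 0. The labeling is symmetric under $j\mapsto-j$. The return map between upward switches of O is continuous, and it maps the symmetric part of the closed box (5) into itself. Brouwer's theorem gives a symmetric periodic orbit, of period $T$ say.

A perturbation $\delta_j$ of $y_j$ obeys

$$\dot\delta_j=-\Phi'(w_j)\delta_j+\delta_{j-1}+\delta_{j+1}.\tag{11}$$

At a switch, $\delta_0$ is multiplied by the ratio of the values of $\dot y_0$ after and before it. The difference quotients of $\Phi$ along the orbit are $O(w^{-1/2})$, which is integrable in time by (7). This justifies the linearization.

The velocity $\dot y$ solves (11). We remove it by setting $\zeta_j=\delta_j-\rho_j\delta_0$, where $\rho_j=\dot y_j/\dot y_0$. Then $\zeta$ is continuous through switches, $\zeta_0=0$, and

$$\dot\zeta_j=-\Phi'(w_j)\zeta_j+\zeta_{j-1}+\zeta_{j+1}-\rho_j(\zeta_1+\zeta_{-1}),\qquad j\ne0.\tag{12}$$

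Now $\Phi'=3+\kappa/(6\sigma+3\sigma^2)$. By the first table, $\Phi'>4.49$ at all arrested cells and $\Phi'>9.87$ at H cells, including site 2. For odd perturbations the last term in (12) vanishes, and they decay by the maximum principle. For even perturbations we need bounds on $\rho_j$.

From (4) and (5), $|\dot y_1|\le4.25$. Let $V_2$ be the maximum of $|\dot y_2|$, and let $V_*$ be the maximum of $|\dot y_j|$ over sites at distance at least 3 from O. The maximum principle for (11) gives

$$4.49V_*\le V_*+\max(V_*,V_2),\qquad 9.87V_2\le4.25+V_* .$$

So $V_2<0.444$ and $V_*<0.1273$. Since $|\dot y_0|\ge0.034$, we get $2|\rho_2|<26.2$, and $2|\rho_j|<7.5$ at the more distant sites.

Next, $\rho_1>-0.6$. By symmetry $m=w_1$, and (5) gives $1.88<\Phi(m)-1.2m<5.17$. Using $\Phi(z)\ge3z$, we find

$$\dot m+0.6|\dot z|\ge5.48-[\Phi(m)-1.2m]>0\quad\text{while O is high},$$

$$\dot m-0.6|\dot z|\le1.39-[\Phi(m)-1.2m]<0\quad\text{while O is low}.$$

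These inequalities give the stated bound on $\rho_1$.

Use the maximum norm with weight 1 at sites $\pm1$ and weight $1/3.25$ elsewhere. It decays exponentially under (12), because at site 1, site 2 and the remaining sites, respectively,

$$4.49-1.2>3.25,\qquad 9.87(3.25)>1+3.25+26.2,\qquad 4.49(3.25)>6.5+7.5 .$$

Thus all Floquet multipliers on the ring lie inside the unit circle, apart from the simple trivial one.

Now repeat the orbit along $\Gamma$. A Laplacian mode of $\Gamma$ with eigenvalue $\nu\ge0$ adds $-\nu\delta_j$ to (11) at every site. The jumps are unchanged, because a switch changes the velocity of no other cell. The multipliers are therefore those of the ring times $e^{-\nu T}$. Since $\nu=0$ is simple, the repeated orbit is exponentially stable.

Take a section between switches. Its return map sends every sufficiently small ball, in an adapted norm, into a smaller concentric ball, and all switches along the way are transversal. By the Lemma, a solution of (2) follows the limiting solution for one period with error $O(\eta)$. Indeed, the limiting flow does not expand the maximum norm between switches, and each transversal switch amplifies errors by a bounded factor. For small $\eta$, solutions of (2) therefore return to the same ball after every period. ∎

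To conclude, permanent chimeras and indefinitely propagating defects are rigorous properties of the homogeneous FHN array with inhibitor diffusion, and the anti-phase state of the reduced model is stable on lattices of any size. The chimeras arise from sites that can be arrested on neither branch, in surroundings that remain arrested whatever the phase of those sites.

Some questions remain open. We have not estimated $\epsilon_0$, so the particular value $\epsilon=10^{-3}$ used in Ref. [5] is not certified. Theorem 1 concerns the reduced model (3) only. The defect of Theorem 3 moves through an arrested background, and the phase defects seen on a synchronized background [5–7] still await a proof.
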